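\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\kopt}{k^{(q)}_{\rm opt}}

\begin{document}

\title{A One-Step Recursion for the Size of Locally Recoverable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has \emph{locality} $r$ when each symbol of a codeword is a function of at most $r$ others. Such codes let a storage system rebuild a lost node cheaply. The standard alphabet-dependent limit on their size is the bound of Cadambe and Mazumdar, which is usually proved by assembling many repair sets into one large set of coordinates on which the code has a small projection. We give a proof that needs no such set. Adding $r+1$ to the length multiplies the largest size of a $q$-ary code with given distance and locality $r$ by at most $q^r$. This takes a few lines to check, using a single repair set, and iterating it gives the full bound for linear and nonlinear codes alike. The same step covers list decoding and the local repair of several erasures.
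\end{abstract}

\section{Introduction}

An erasure code for distributed storage has to survive the occasional loss of many nodes, and it has to repair the routine loss of one node at low cost. The first ability is measured by the minimum distance $d$. The second is measured by the \emph{locality} $r$, the number of symbols read to rebuild one symbol. The two goals compete: by \cite{GHSY,PD}, a code of length $n$ and dimension $k>0$ obeys
\begin{equation}\label{eq:singleton}
d\le n-k-\lceil k/r\rceil+2 .
\end{equation}
Cadambe and Mazumdar \cite{CM} strengthened \eqref{eq:singleton} to a bound that depends on the size of the alphabet. It is restated below as Theorem~\ref{thm:main}.

Their proof has two stages. The first, adapted from \cite{PD}, selects $t$ repair sets in a loop, pads them to make up for overlaps, and shows by an elimination argument that $t$ of the resulting $t(r+1)$ coordinates are determined by the rest. The second shortens the code on these coordinates. The recent proof of Li, Wei and Xiong \cite[Thm.~1]{LWX}, which allows several local erasures, keeps this plan: it grows a chain of coordinate sets while tracking their sizes and the sizes of their projections, pads the last set, and shortens. For linear codes there is also a derivation from the parity-check matrix \cite{Hao}. The survey \cite{Survey} sketches the linear case and describes the general case as a nontrivial extension.

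\subsection{Our Contribution}

We show that the first stage can be dropped. Let $M(n)$ be the largest size of a $q$-ary code of length $n$ with distance at least $d$ and locality $r$. Order the coordinates of such a code so that the first $r$ determine the next one. At most $q^r$ prefixes of length $r+1$ then occur, and the suffixes that follow any one prefix again have distance at least $d$ and locality $r$. Hence
\[
M(n)\le q^r M(n-r-1),
\]
and applying this $t$ times gives the bound. The formal proof consists of the line \eqref{eq:chain} in Section~\ref{sec:bound} and the proof of Lemma~\ref{lem:step} in the appendix, and it uses no outside result. Section~\ref{sec:app} applies the same step to three known variants of the bound.

The ingredients have appeared before. Forbes and Yekhanin \cite{FY} prove \eqref{eq:singleton} for nonlinear codes by fixing the symbols of one repair set at a time, keeping count of the new coordinates fixed in each round. That shortening preserves locality is a known rule for linear codes \cite[Lemma~11]{HYUS}, \cite[Lemma~3.4]{LMWX}, and shortening on whole repair groups is used to construct codes in \cite{ZTYL}. Cavicchioni, Guerrini and Lavauzelle \cite[Sec.~3.1]{CGL} shorten on a coordinate and its repair set, note that locality survives, and repeat this to obtain a Singleton-type bound for codes over the integers. Finally, for binary linear codes, Agarwal and Mazumdar \cite{AM} and Agarwal et al.\ \cite[Thm.~13]{ABHMT} observe that the code left at the end of the argument of \cite{CM} is still locally recoverable. They thus obtain the $t$-fold form of the recursion, but they start from the large coordinate set.

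Our point is that the preservation of locality can replace the construction of that set, provided that every step removes exactly $r+1$ coordinates. We are not aware of an earlier proof of Theorem~\ref{thm:main} along these lines. The bounds themselves are not new.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$. The alphabet $\cQ$ is any finite set of size $q\ge2$, and $r,d$ are positive integers. For $\bX,\bY\in\cQ^n$, let $\cD(\bX,\bY)=\{i: X_i\ne Y_i\}$ be the set of coordinates where the two words differ.

\section{System Model: Codes with Locality}

A code of length $n$ is a nonempty set $\cC\subseteq\cQ^n$. Its dimension is $k=\log_q|\cC|$, which need not be an integer. It has \emph{distance at least $d$} if $|\cD(\bX,\bY)|\ge d$ for all distinct $\bX,\bY\in\cC$.

\begin{definition}\label{def:lrc}
A code $\cC\subseteq\cQ^n$ is \emph{$r$-locally recoverable} if each $i\in[n]$ has a \emph{repair set} $\cR_i\subseteq[n]\setminus\{i\}$ of size at most $r$ such that, for all $\bX,\bY\in\cC$,
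\begin{equation}\label{eq:local}
i\in\cD(\bX,\bY)\quad\Longrightarrow\quad \cR_i\cap\cD(\bX,\bY)\ne\emptyset .
\end{equation}
\end{definition}

In words, the symbols in $\cR_i$ determine the symbol at $i$. The definition in \cite{CM} asks for $|\cR_i|=r$, so every code considered there is covered here. We allow smaller repair sets, including the empty set for a constant coordinate, because shortening can produce them.

\section{The Bound from a Single Repair Set}\label{sec:bound}

Let $\kopt(m,d)$ be the largest dimension of a code over $\cQ$ of length $m$ and distance at least $d$, with no locality requirement.\footnote{For $m\ge d$, asking for minimum distance exactly $d$ gives the same number: change one codeword towards another, one symbol at a time, and stop when the minimum distance first equals $d$.} It is $0$ for $0<m<d$, and we set it to $0$ for $m\le0$, as is implicit in \cite{CM}.

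\begin{theorem}[Cadambe and Mazumdar]\label{thm:main}
Every $r$-locally recoverable code over $\cQ$ with length $n$, dimension $k$ and distance at least $d$ satisfies
\begin{equation}\label{eq:main}
k\le\min_{t\in\mathbb{Z},\ t\ge0}\Big[\,tr+\kopt\big(n-t(r+1),d\big)\Big].
\end{equation}
\end{theorem}

The code may be nonlinear, its repair sets may overlap in any way, and there is no upper limit on $t$. To recover \eqref{eq:singleton}, take $t=\lceil k/r\rceil-1$ and $m=n-t(r+1)$. Then $\kopt(m,d)\ge k-tr>0$, so $m\ge d$, and the Singleton bound gives $k-tr\le m-d+1$. This rearranges to \eqref{eq:singleton}.

For the proof, fix $q$, $r$ and $d$. Let $M(m)$ be the largest size of an $r$-locally recoverable code over $\cQ$ of length $m$ and distance at least $d$, and put $M(m)=1$ for $m\le0$. A single word is such a code, so $M(m)\ge1$ for all $m$. We need one lemma, whose proof is in the appendix.

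\begin{lemma}\label{lem:step}
For every integer $m$, we have $M(m)\le q^r M(m-r-1)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:step} $t$ times and then drop the locality requirement:
\begin{equation}\label{eq:chain}
q^k\;\le\; M(n)\;\le\; q^{tr}M\big(n-t(r+1)\big)\;\le\; q^{\,tr+\kopt(n-t(r+1),\,d)} .
\end{equation}
\end{IEEEproof}

\section{Applications of the Recursion}\label{sec:app}

Nothing in this section is needed for Theorem~\ref{thm:main}. In each case we redefine $M$ for another class of codes and split codewords into prefix and suffix as before.

\subsection*{Linear codes}
In a linear code, the codewords sharing a prefix form a coset of those with the zero prefix, and the suffixes of the latter form a linear code. So Lemma~\ref{lem:step} also holds when $M$ is taken over linear codes only. For a linear code, \eqref{eq:main} therefore holds with $\kopt$ restricted to linear codes.

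\subsection*{List decoding}
A code is $(s,L)$-list decodable if no Hamming ball of radius $s$ contains more than $L$ codewords. The suffixes following a prefix $\mathbf{Z}$ inherit this property, since $L+1$ of them within distance $s$ of a word $\mathbf{W}$ would give $L+1$ codewords within distance $s$ of $(\mathbf{Z},\mathbf{W})$. Being inherited by suffixes and unaffected by reordering is all that Lemma~\ref{lem:step} asks of the distance condition. Hence \eqref{eq:main} holds for $r$-locally recoverable $(s,L)$-list decodable codes, with $\kopt(m,d)$ replaced by the largest dimension of an $(s,L)$-list decodable code of length $m$. This is the list-decoding bound of \cite{CM}.

\subsection*{Several local erasures}
For an integer $\rho\ge2$, say that a code has \emph{$(r,\rho)$-locality} if each coordinate $i$ lies in a set $\cT_i$ of size at most $r+\rho-1$ on which any two codewords either agree or differ in at least $\rho$ places.

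\begin{theorem}[Li, Wei and Xiong \cite{LWX}]\label{thm:rho}
For every integer $t\ge0$, a code over $\cQ$ with $(r,\rho)$-locality, length $n$, dimension $k$ and distance at least $d$ satisfies
\[
k\le tr+\kopt\big(n-t(r+\rho-1),d\big).
\]
\end{theorem}

The proof, given in the appendix, uses prefixes of length $r+\rho-1$.

\section{Discussions}

The proofs in \cite{CM,LWX} handle $t$ repair sets inside the original code, and this raises two difficulties. The sets may overlap, so the size of their union must be controlled. Also, coordinates may repair one another in a cycle, so one must show that the $t$ savings add up. The recursion meets neither difficulty. A coordinate that has been used is deleted and cannot be used again, and an overlap only makes a later repair set smaller, which Definition~\ref{def:lrc} permits. Each step is therefore the case $t=1$ for a shorter code, and only the length is carried from one step to the next. In particular, the counts of newly fixed coordinates kept in \cite{FY} are not needed, and large values of $t$ need no separate argument.

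\appendix

\subsection{Proof of Lemma~\ref{lem:step}}

If $m\le r$, then $M(m)\le q^r$ and the claim holds. Let $m\ge r+1$, and let $\cC$ be a code attaining $M(m)$. Move any one coordinate to position $r+1$ and move its repair set in front of it, so that $\cR_{r+1}\subseteq[r]$. Call the first $r+1$ symbols of a codeword its \emph{prefix} and the rest its \emph{suffix}. The first $r$ symbols determine the prefix, so at most $q^r$ prefixes occur.

If two codewords $\bX,\bY$ share a prefix, then $\cD(\bX,\bY)$ lies entirely in the suffix. The codewords with a given prefix therefore have distinct suffixes, and these suffixes have distance at least $d$ and satisfy \eqref{eq:local} with the repair sets $\cR_i\setminus[r+1]$, $i>r+1$. So each prefix belongs to at most $M(m-r-1)$ codewords, and $|\cC|\le q^rM(m-r-1)$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:rho}}

Put $N=r+\rho-1$, and define $M$ as before but with $(r,\rho)$-locality. As in \eqref{eq:chain}, it suffices to show that $M(m)\le q^rM(m-N)$ for all $m$. We may assume $M(m)\ge2$. Let $\cC$ attain $M(m)$. Any two distinct codewords differ at some coordinate $i$, and hence in at least $\rho$ places of $\cT_i$. Thus $\cC$ has distance at least $\rho$, and $|\cT_i|\ge\rho$ for some $i$.

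If $m<N$, the first $m-\rho+1\le r$ symbols determine the codeword, so $|\cC|\le q^r$. Otherwise, reorder the coordinates so that $\{r+1,\dots,N\}\subseteq\cT_i\subseteq[N]$. Two codewords that agree on $[r]$ differ in at most $\rho-1$ places of $\cT_i$, hence in none, so they agree on $[N]$. Thus at most $q^r$ prefixes of length $N$ occur. The suffixes following any one of them have distance at least $d$, and they have $(r,\rho)$-locality with the sets $\cT_j\setminus[N]$, $j>N$. Hence $|\cC|\le q^rM(m-N)$. \hfill$\blacksquare$

\end{document}
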